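# The differentials of the Baum–Connes spectral sequence for $\mathbb Z^n$, computed on the boundary of a cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlak expressed the differential $d_k$ of the Baum–Connes spectral sequence of a $\mathbb Z^n$-action, on suitable classes, through the boundary maps of the coordinate $\mathbb Z^k$-subactions. We give a short proof in full generality. After a renaming of variables, corresponding terms of his formula are indices of the same unitary-valued function on the boundary of a cube. Applied to a square, the method also gives his Bott element formulas for $\mathbb Z^2$-actions, without using crossed products.

## 1. Introduction

### Previous results

Let $\alpha$ be an action of $\mathbb Z^n$ on a C\*-algebra $A$. The skeleta of its mapping torus give a spectral sequence with first page $K_*(A)\otimes\Lambda^*\mathbb Z^n$, converging to $K_{*+n}(A\rtimes_\alpha\mathbb Z^n)$. It is a special case of a construction of Kasparov [8, 6.10]. The description of $d_1$ appears in Savinien and Bellissard [11, Theorem 2], who credit Pimsner. For later uses of the spectral sequence, see [2, 3].

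Barlak's main technical theorem [1, Theorem 2.4] treats $d_k$ for every $k$. It is Theorem A below, and his is the only proof I know of. That proof has four parts:

1. a lemma decomposing $d_k$ over the mapping tori of subactions;
2. an auxiliary spectral sequence for a suspended and shifted mapping torus, with a morphism to the original spectral sequence;
3. a three-dimensional diagram of four extensions, which computes this morphism on each cell;
4. a calculation transporting the differential through the morphism.

For $n=2$, Barlak also expresses $d_2$ by Bott elements [1, Theorems 4.4 and 4.6]. This is a separate argument. It identifies $d_2$ with a snake lemma map, passes to the crossed product by Paschke's isomorphism, and constructs lifts in the Pimsner–Voiculescu sequence from Toeplitz extensions.

### What is new

The theorems are Barlak's. The contribution here is to simplify their proofs by working on a single cube, whose boundary map does not involve the action.

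* **Theorem A** is proved in Section 3 by one application of naturality of the index map and a renaming of variables. The comparison of spectral sequences in parts 2–4 is replaced by an equality of functions, equation (5). There is no restriction on $A$, on $\alpha$ or on the page.
* **Theorem B**, the pair of formulas for $n=2$, is proved in Section 4 by going once around a square. The proof needs no crossed product, Toeplitz extension, Pimsner–Voiculescu sequence, Paschke isomorphism or snake lemma. It also slightly weakens the norm hypothesis. Section 4 is not needed for Theorem A.

Two ingredients are shared with [1]. Our lift represents the class that Barlak's embedding of a suspended mapping torus would produce, and the exterior sign comes from permuting coordinates. Evaluating on the boundary of a cell is the classical idea of an obstruction cochain [4]. See [7, §6] for its use with group actions on C\*-algebras.

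## 2. Definitions and statement

### K-theory

We use the standard conventions of [10, Chapters 8–12]. Put $S^dB=C_0((0,1)^d,B)$, and identify $S^j(S^mB)$ with $S^{j+m}B$ by listing the outer variables first. We have
$$K_{j+1}(B)=K_1(S^jB),\qquad K_j(B)=K_0(S^jB),\qquad K_j(S^mB)=K_{j+m}(B).$$
The boundary map $K_{j+1}(B/I)\to K_j(I)$ is by definition the index map of the $j$-fold suspended extension. Degrees are read modulo 2 by Bott periodicity.

We need three elementary facts:

* Every class in $K_1(B)$ is represented by a unitary in $1+M_N(B)$, for some $N$.
* Boundary maps are natural.
* A permutation of the $d$ variables acts on $K_0(S^dB)$ by its sign. Indeed, a transposition is homotopic to the reflection of one variable, which reverses loops.

### The skeleta

Let $A$ be any C\*-algebra, with commuting automorphisms $\alpha_1,\dots,\alpha_n$. For $\nu=\{\nu_1<\dots<\nu_m\}\subseteq\{1,\dots,n\}$, put $e_\nu=e_{\nu_1}\wedge\dots\wedge e_{\nu_m}$. Let $Q^\nu=[0,1]^\nu$ be the cube with variables $t_{\nu_1},\dots,t_{\nu_m}$, in this order. For an integer $d\geq 0$, write $Q^d=[0,1]^d$.

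For $J\subseteq\{1,\dots,n\}$, let $F_m^J$ be the C\*-algebra of families of functions $f_\nu\in C(Q^\nu,A)$, indexed by the sets $\nu\subseteq J$ with $|\nu|\le m$, that satisfy the *face relations*
$$f_\nu|_{t_i=0}=f_{\nu\setminus i},\qquad f_\nu|_{t_i=1}=\alpha_i\circ f_{\nu\setminus i}\qquad(i\in\nu).\tag{1}$$
Then $F^J_{|J|}$ is the mapping torus of the subaction $(\alpha_i)_{i\in J}$, and $F_m^J$ is its $m$-skeleton, denoted $F(J)_m$ in [1]. In particular $F^J_0=A$. We set $F^J_{-1}=0$, and omit $J$ when $J=\{1,\dots,n\}$.

Let $f\in F^J_{m-1}$ and $\nu\subseteq J$ with $|\nu|=m\ge1$. The right-hand sides of (1) agree where faces meet, because the $\alpha_i$ commute. They therefore define a continuous function
$$\partial_\nu f:\partial Q^\nu\to A.$$
It extends to $Q^\nu$, for instance by scaling radially to $0$ at the centre. So forgetting the top cubes gives an extension
$$0\to I_m^J\to F^J_m\to F^J_{m-1}\to0,\qquad I_m^J=\bigoplus_{\nu\subseteq J,\ |\nu|=m}S^mA.\tag{2}$$
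We denote its boundary map by $\delta$, and write $x\otimes e_\nu$ for a class $x$ placed in the summand $\nu$. When $J=\lambda$ and $m=|\lambda|=k$, there is just one summand, and the boundary map is written
$$\rho_\lambda:K_q(F^\lambda_{k-1})\to K_{q-1}(S^kA)=K_{q-k+1}(A).$$

### The spectral sequence

As in [1], the spectral sequence is that of the exact couple [9] formed by the extensions (2) for $J=\{1,\dots,n\}$. Its first page is
$$E_1^{p,q}=K_{p+q}(I_p)=K_q(A)\otimes\Lambda^p\mathbb Z^n.$$
By the definition of derived couples, $\xi\in E_1^{p,q}$ represents an element $[\xi]\in E_k^{p,q}$ exactly when its image in $K_{p+q}(F_p)$ lifts to some $z\in K_{p+q}(F_{p+k-1})$. For any such lift,
$$d_k[\xi]=[\delta z].\tag{3}$$

**Theorem A** ([1, Theorem 2.4]). *Let $\mu\subseteq\{1,\dots,n\}$ have $p$ elements and complement $\mu^\perp$, and let $1\le k\le n-p$. Suppose that $x\in K_q(A)$ represents an element of $E_k^{0,q}$ for the subaction indexed by $\mu^\perp$. Let $y\in K_q(F_{k-1}^{\mu^\perp})$ be any lift of $x$, and for $\lambda\subseteq\mu^\perp$ let $y_\lambda\in K_q(F^\lambda_{k-1})$ be its restriction. Then $x\otimes e_\mu$ represents an element of $E_k^{p,q}$, and*
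$$d_k[x\otimes e_\mu]=\Big[\sum_{\lambda\subseteq\mu^\perp,\ |\lambda|=k}\rho_\lambda(y_\lambda)\otimes(e_\mu\wedge e_\lambda)\Big]\in E_k^{p+k,\,q-k+1}.$$

## 3. Proof of Theorem A

Let $U$ be the group of unitaries in $1+M_N(A)$, with $N$ as large as needed. The $\alpha_i$ act on $U$ and fix $1$. For a continuous map $g:\partial Q^d\to U$, let $\operatorname{ind}(g)\in K_0(S^dA)$ be its index for the extension
$$0\to S^dA\to C(Q^d,A)\to C(\partial Q^d,A)\to0.\tag{$*$}$$

A class in $K_{j+1}(F^J_{m-1})=K_1(S^jF^J_{m-1})$ is represented by a family $u$ of continuous maps
$$u_\nu:Q^j\times Q^\nu\to U\qquad(\nu\subseteq J,\ |\nu|<m)$$
that satisfy the face relations and equal $1$ on $\partial Q^j\times Q^\nu$. Call $u$ a *$j$-family*, and call the coordinates of $Q^j$ its *parameters*. For $|\nu|=m$ we obtain, as before, a map
$$\partial_\nu u:\partial(Q^j\times Q^\nu)\to U.$$
It is given by the right-hand sides of (1) on $Q^j\times\partial Q^\nu$, and equals $1$ on $\partial Q^j\times Q^\nu$.

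Evaluation $f\mapsto f_\nu$ maps the $j$-fold suspension of (2) to the extension $(*)$ with $d=j+m$. On ideals it is the projection onto the summand $\nu$, and on quotients it sends $u$ to $\partial_\nu u$. Naturality of the index map gives
$$\delta[u]=\sum_{\nu\subseteq J,\ |\nu|=m}\operatorname{ind}(\partial_\nu u)\otimes e_\nu.\tag{4}$$

Now choose $j\ge0$ with $j+p+1\equiv q\pmod 2$, and represent $y$ by a $(j+p)$-family $(u_\lambda)$, where $\lambda\subseteq\mu^\perp$ and $|\lambda|<k$. **Rename the last $p$ parameters $t_{\mu_1},\dots,t_{\mu_p}$.** Each $u_\lambda$ becomes a function on $Q^j\times Q^{\mu\cup\lambda}$. For $|\nu|<p+k$, put
$$\hat u_\nu=\begin{cases}u_{\nu\setminus\mu}&\text{if }\mu\subseteq\nu,\\ 1&\text{otherwise.}\end{cases}$$
This is a $j$-family. It equals $1$ on $\partial Q^j\times Q^\nu$, and the face relations for $i\in\nu$ hold in each of three cases:

* If $\mu\not\subseteq\nu$, both sides are $1$.
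* If $\mu\subseteq\nu$ and $i\in\mu$, both sides are $1$, since $t_i$ was a parameter of $u$.
* If $\mu\subseteq\nu$ and $i\notin\mu$, they are the face relations of $u$.

The same three cases show that, for $|\nu|=p+k$,
$$\partial_\nu\hat u=\begin{cases}\partial_{\nu\setminus\mu}u&\text{if }\mu\subseteq\nu,\\ 1&\text{otherwise.}\end{cases}\tag{5}$$

Among the $\hat u_\nu$ with $|\nu|\le p$, all equal $1$ except $\hat u_\mu=u_\emptyset$, which represents $x$. Thus $[\hat u]\in K_{p+q}(F_{p+k-1})$ lifts the image of $x\otimes e_\mu$ in $K_{p+q}(F_p)$. Hence $x\otimes e_\mu$ represents an element of $E_k^{p,q}$.

For $\nu=\mu\sqcup\lambda$, the two functions in (5) differ only in the order in which their variables are listed. The order is increasing on the left, and $\mu$ followed by $\lambda$ on the right. Their indices therefore differ by the same sign as $e_\nu$ and $e_\mu\wedge e_\lambda$. Since $\operatorname{ind}(1)=0$, formula (4) gives
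$$\delta[\hat u]=\sum_{\lambda\subseteq\mu^\perp,\ |\lambda|=k}\operatorname{ind}(\partial_\lambda u)\otimes(e_\mu\wedge e_\lambda).$$
Finally, $\operatorname{ind}(\partial_\lambda u)=\rho_\lambda(y_\lambda)$, by (4) with $J=\lambda$. The theorem follows from (3). ∎

## 4. The square: Bott elements for $\mathbb Z^2$-actions

Let $A$ now be unital, and let $n=2$. We first recall the two kinds of Bott element.

If a projection $a$ commutes with a unitary $c$, set $\kappa(a,c)=[ca+1-a]\in K_1$.

For unitaries $c,a$ with $\|ca-ac\|\le\varepsilon<2$, the definition uses the soft torus $A_\varepsilon$, the universal C\*-algebra generated by such a pair. Exel proved that the map $A_\varepsilon\to C(\mathbb T^2)$ sending the generators to $z_1,z_2$ is an isomorphism in K-theory [5, Theorem 2.4]. Let $\mathfrak b\in K_0(C(\mathbb T^2))$ be the Bott class, a fixed generator of the subgroup $K_0(C_0((\mathbb T\setminus\{1\})^2))$. Then $\kappa(c,a)$ is the image of the corresponding class in $K_0(A_\varepsilon)$ under the homomorphism defined by $(c,a)$. It is additive under direct sums. Also $\kappa(c,1)=0$, since $\mathfrak b$ vanishes on $\mathbb T\times\{1\}$.

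**Theorem B** (cf. [1, Theorems 4.4 and 4.6]). *Let $v,w\in M_N(A)$ be unitaries, and put*
$$c=w^*\alpha_2(v)^*\alpha_1(w)v.$$

*(i) If $a\in M_N(A)$ is a projection with $\alpha_1(a)=vav^*$ and $\alpha_2(a)=waw^*$, then $ca=ac$ and $d_2[a]=\pm[\kappa(a,c)]$.*

*(ii) If $a\in M_N(A)$ is a unitary with $\|\alpha_1(a)-vav^*\|+\|\alpha_2(a)-waw^*\|<1$, then $\|ca-ac\|<2$ and $d_2[a]=\pm[\kappa(c,a)]$.*

The two signs are universal. They can be absorbed into the Bott identifications $K_*(S^2A)\cong K_*(A)$, whose orientation is left implicit in [1]. In [1], each norm in (ii) is assumed to be less than $1/2$. The statements there also allow scalar matrices to be added to $a$ as direct summands. These lift to constant functions in the mapping torus, so they do not affect $d_2$.

*Proof.* Put $q=0$ in case (i) and $q=1$ in case (ii). Consider loops $\ell$ of projections when $q=0$, and of invertibles when $q=1$. Write
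$$\langle\ell\rangle=[\ell]-[\ell_0]\in K_q(SA)\cong K_{q-1}(A).$$
This class is unchanged by free homotopy, by adding a constant summand, and by conjugation with a loop of unitaries.

The boundary map of $(*)$ for $d=2$ sends $[\ell]$ to $\pm\langle\ell\rangle$. Indeed, it kills constant loops. Moreover, the functions vanishing at one corner form the cone extension of $SA$, whose boundary map is the standard isomorphism up to a universal sign.

**Step 1: go around the square.** Replace $v,w$ by $v\oplus v^*,w\oplus w^*$. Replace $a$ by $a\oplus0$ in case (i) and by $a\oplus1$ in case (ii). This changes neither side of either formula, and we may now choose unitary paths $v_t,w_t$ from $1$ to $v,w$.

Put $\beta_1=\operatorname{Ad}(v^*)\circ\alpha_1$ and $\beta_2=\operatorname{Ad}(w^*)\circ\alpha_2$. The paths
$$\gamma_1(t)=v_t\big((1-t)a+t\beta_1a\big)v_t^*,\qquad \gamma_2(t)=w_t\big((1-t)a+t\beta_2a\big)w_t^*$$
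join $a$ to $\alpha_1(a)$ and $\alpha_2(a)$. They form a projection, respectively an invertible, $\gamma\in M_N(F_1)$ lifting $a$. By (3) and naturality, as in (4),
$$d_2[a]=\pm[\langle\ell\rangle],\qquad \ell=\partial_{\{1,2\}}\gamma.$$

Traverse $\partial Q^2$ anticlockwise from $(1,1)$. Then $\ell_t=g_tb_tg_t^*$, where $g$ is a unitary path and $b$ is a polygonal path, with these values at the corners:

| corner | $(1,1)$ | $(0,1)$ | $(0,0)$ | $(1,0)$ | $(1,1)$ |
|---|---|---|---|---|---|
| $g$ | $\alpha_2(v)w$ | $w$ | $1$ | $v$ | $\alpha_1(w)v$ |
| $b$ | $\beta_2\beta_1a$ | $\beta_2a$ | $a$ | $\beta_1a$ | $\beta_1\beta_2a$ |

Since $g_0^*g_1=c$, conjugating by $g_0^*$ gives
$$\langle\ell\rangle=\langle c_tb_tc_t^*\rangle,\qquad b_0=cb_1c^*,\tag{6}$$
where $c_t$ is a unitary path from $1$ to $c$. Any such path may be used, since two choices give loops that are conjugate by a unitary loop.

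We can make the choice canonical by doubling once more, using $c_t\oplus c_t^*$ together with $b_t\oplus0$ or $b_t\oplus1$. Let $R_t$ be the rotation matrix of angle $\pi t/2$, and replace $c_t\oplus c_t^*$ by the path
$$W_t(c)=(c\oplus1)R_t(c^*\oplus1)R_t^*$$
from $1$ to $c\oplus c^*$. Put $P_t(c)=W_t(c)(1\oplus0)W_t(c)^*$. For every unitary $c$ we have $\langle P(c)\rangle=[c]$, by the definition of the isomorphism $K_1(A)\cong K_0(SA)$.

**Step 2: projections.** In case (i), $b_t=a$ for all $t$, so $c$ commutes with $a$ by (6). The doubled loop is $P_t(c)(a\oplus a)$. Adding the constant orthogonal projection $(1-a)\oplus0$ turns it into $P_t(ca+1-a)$. Hence $\langle\ell\rangle=[ca+1-a]$, proving (i).

**Step 3: unitaries.** In case (ii), $b$ lies in the open ball of radius $1$ about $a$. This ball is convex and consists of invertibles. By (6),
$$\|cac^*-a\|\le\|a-b_1\|+\|b_0-a\|<2.$$
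Put $h=(a+c^*ac)/2$. Both $h$ and $chc^*$ lie in the ball. Linear interpolation therefore deforms $b$, within the ball, to the polygon $chc^*\to a\to h$, and it preserves the relation $b_0=cb_1c^*$.

Take $c_t=1$ along the first edge of this polygon, and move that edge to the end of the loop. The resulting loop has the form (6), with $b$ the straight segment $a\to h\to c^*ac$. Thus $\langle\ell\rangle=\langle L(c,a)\rangle$, where
$$L(c,a)_t=W_t(c)\Big(\big((1-t)a+tc^*ac\big)\oplus1\Big)W_t(c)^*.$$
(The same kind of segment defines the winding number invariant of Exel and Loring [6].)

The loop $L(c,a)$ is invertible for every pair of unitaries with $\|ca-ac\|<2$, and it is natural under unital homomorphisms. By the definition of $\kappa$, it remains only to check that $\langle L(z_1,z_2)\rangle=\pm\mathfrak b$. For this commuting pair,
$$L(z_1,z_2)_t=z_2P_t(z_1)+1-P_t(z_1).$$
So $[L]-[L_0]$ is obtained from the generator $[z_1]$ of $K_1(C_0(\mathbb T\setminus\{1\}))$ by applying the suspension isomorphism and then the Bott isomorphism $[P]\mapsto[z_2P+1-P]$. It therefore generates $K_1(SC_0((\mathbb T\setminus\{1\})^2))$, and $\langle L(z_1,z_2)\rangle=\pm\mathfrak b$. ∎
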